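\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Nonlinear Diffusion Through Arbitrary Networks:\\
Decay Governed by the Return Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diffusion with absorption $\eta u^\alpha$ from a point source is studied on a
graph of arbitrary geometry. Let $p(t)$ be the return probability of the random
walk. For $\alpha>2$ we prove that the surviving mass is comparable to
$\Lambda(t)=(1+\eta\int_0^tp^{\alpha-1})^{-1/(\alpha-1)}$, with constants
depending on $\alpha$ only. The Green function is at most $Cp\Lambda$. This
bound is two-sided after integration in time, and on unweighted graphs it is
pointwise sharp up to a factor $\sqrt{\log t}$. The law for the mass fails for
every $\alpha\le2$. For all $\alpha>1$ we prove a sharp bound on the mass in
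terms of the volume of balls alone.
\end{abstract}

\noindent\textbf{PACS codes:} 05.40.Fb, 89.75.Hc, 02.30.Jr

\noindent\textbf{Keywords:} Complex networks, Diffusion with absorption,
Spectral dimension

\section{Introduction}

Real networks are inhomogeneous. Dense clusters alternate with thin bridges,
and the clusters act as traps for a diffusing substance. If the substance is
also absorbed at a rate that grows with its density, one has to find out which
characteristic of the network controls its decay.

In the present paper, we answer this question for the equation
$\partial_tu=\Delta u-\eta u^\alpha$ on an arbitrary graph when $\alpha>2$, and
we give sharp bounds for smaller $\alpha$.

In $\mathbb R^d$ the problem is classical \cite{GV,KP,BPT,BK}. The density
produced by a localized source decays as $t^{-d/2}$ above the exponent
$\alpha=1+2/d$, as $(t\log t)^{-d/2}$ at it, and as $t^{-1/(\alpha-1)}$ below
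it. A field theoretic derivation was given in \cite{AH}. For $\alpha=2$ the
equation describes critical branching, and for translation invariant symmetric
motions the persistence of mass is known to be equivalent to transience
\cite{Da,Ka}.

Volchenkov and Blanchard \cite{VB} considered trees of supernodes, the
supernodes being regular subgraphs. They replaced the graph by a curved
continuum, a step which they state as an assumption, and applied the
renormalization group. Their main result is that the Green function at a node
$x$ behaves as
\begin{equation}\label{vb}
G(t)\sim t^{-\max\{\delta_x/2,\;1/(\alpha-1)\}},\qquad \delta_x=\log_2\deg(x).
\end{equation}

The rigorous results known to us for absorption outside $\mathbb R^d$ require a
regular geometry. Ikeda, Mondal and Sitiraju \cite{IMS} proved that the mass
vanishes exactly for $\alpha\le1+2/d$ on metric measure spaces with uniform
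volume growth $r^d$ and Gaussian heat kernel estimates. Tedeev \cite{Te} treated
gradient absorption on graphs with polynomial growth and a Hardy inequality.
For the opposite sign of the nonlinearity, Gu, Hao, Huang and Sun \cite{GHHS}
showed, with no regularity assumption, that $\int^\infty rV(r)^{1-\alpha}dr=\infty$
excludes global positive solutions, $V(r)$ being the volume of a ball; see
\cite{QS} for manifolds. Their proof estimates the linear heat kernel by means
of resolvents and Hardy's inequality, tools which we also use. Its conclusion
does not by itself force the absorbed mass to vanish (see Sec.~7).

We work on the graph itself, with no assumption on volume growth or on the heat
kernel. The first visit of the walk to the source controls the heat kernel at
all nodes (see Sec.~3 and Appendix A) and leads to inequalities between the mass
and the Green function (see Sec.~4). For $\alpha>2$ these inequalities determine
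both quantities (see Secs.~5 and 6). Smaller exponents are treated in Secs.~7
and 8. In Sec.~9, we show that $\delta_x$ in (\ref{vb}) has to be replaced by the
spectral dimension, and we compute the latter for chains of regular supernodes.

\section{Description of the model and the results}

Let $\Gamma$ be a connected, locally finite graph, finite or infinite. Its edges
carry weights $w_{xy}=w_{yx}>0$, and its nodes carry a positive measure
$m(x)\ge\sum_yw_{xy}$. We put
\[
\Delta f(x)=\frac1{m(x)}\sum_yw_{xy}\bigl(f(y)-f(x)\bigr),\qquad P_t=e^{t\Delta}.
\]
The operator of \cite{VB} corresponds to $w=1$, $m=\deg$. Norms $\|\cdot\|_q$
and the product $\langle\cdot,\cdot\rangle$ refer to $m$. Fix a node $o$, and
let $\delta_o=\mathbf 1_{\{o\}}/m(o)$. For $\eta>0$ and $\alpha=1+a>1$ we study
\begin{equation}\label{eq}
\partial_tu=\Delta u-\eta u^\alpha,\qquad u(0)=\delta_o.
\end{equation}
The Green function and the mass are $G(t)=u(t,o)$ and $M(t)=\|u(t)\|_1$. The heat
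kernel is $K_t=P_t\delta_o$, and $p(t)=K_t(o)$ is the return probability divided
by $m(o)$. Define
\[
R(t)=\int_0^tp(s)\,ds,\qquad \kappa(t)=\frac{tp(t)}{R(t)},\qquad
\Lambda(t)=\Bigl(1+\eta\int_0^tp(s)^a\,ds\Bigr)^{-1/a}.
\]
In Secs.~2--8, the positive constants $c,C$ depend on $\alpha$ only, unless a
particular graph is being considered. Our main result is the following.

\begin{theorem}\label{t1}
Let $\alpha>2$. For every graph, every $\eta>0$ and every $t>0$,
\begin{gather}
c\,\Lambda(t)\le M(t)\le C\,\Lambda(t),\label{mass}\\
c\,\kappa(t)^{\alpha/a}\,p(t)\Lambda(t)\le G(t)\le C\,p(t)\Lambda(t),\label{green}\\
c\int_0^tp\Lambda\,ds\le\int_0^tG\,ds\le C\int_0^tp\Lambda\,ds.\label{integ}
\end{gather}
If $m_*=\inf m>0$, then also
\begin{equation}\label{loglow}
G(t)\ge c\,\frac{p(t)\Lambda(t)}{\sqrt{L(t)}},\qquad
L(t)=1+\log\frac{(1+t)\,m(o)}{m_*}.
\end{equation}
\end{theorem}

The restriction on $\alpha$ cannot be relaxed.

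\begin{theorem}\label{t2}
For $\alpha\ge2$, on every graph, $M(t)\to0$ if and only if
$\int_0^\infty p^a\,dt=\infty$. For $\alpha=2$ this is recurrence of the walk.
There is a graph of bounded degree on which this criterion fails for all
$\alpha<2$. For $\alpha=2$, the upper bound in {\rm(\ref{mass})} does not hold
with a constant independent of the graph.
\end{theorem}

The volume of balls gives a bound for all exponents. Let $|x|$ be the graph
distance from $o$, $B_r=\{|x|\le r\}$ and $V(r)=m(B_r)$.

\begin{theorem}\label{t3}
Let $\alpha>1$. For every graph, every $\eta>0$ and every $t>0$,
\begin{equation}\label{vol}
M(t)\le C\max\Bigl\{1,\frac{\eta^{1/a}}{m(o)}\Bigr\}
\Bigl(1+\eta\int_0^tV(\sqrt s)^{-a}\,ds\Bigr)^{-1/a}.
\end{equation}
\end{theorem}

The correct form of (\ref{vb}) follows. The sign $\asymp$ denotes two-sided
bounds for large $t$, with constants which may depend on the graph and on $\eta$.

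\begin{corollary}\label{c1}
Let $m_*>0$ and $p(t)\asymp t^{-d/2}$ with $d>0$. Assume one of the following:
{\rm(i)} $d<2$; {\rm(ii)} $\alpha>2$; {\rm(iii)} $\|K_t\|_\infty=O(t^{-d/2})$
and $V(r)=O(r^d)$. Then
\begin{equation}\label{tri}
G(t)\asymp\begin{cases}
t^{-d/2},&\alpha>1+2/d,\\
(t\log t)^{-d/2},&\alpha=1+2/d,\\
t^{-1/(\alpha-1)},&\alpha<1+2/d.
\end{cases}
\end{equation}
If only $m_*>0$ and $p(t)=t^{-d/2+o(1)}$, and if $d\le2$ or $\alpha\ge2$, then
$G(t)=t^{-\max\{d/2,\,1/(\alpha-1)\}+o(1)}$.
\end{corollary}

Multiplying $w$ and $m$ by $\eta^{-1/a}$ leaves $\Delta$ and $M$ unchanged,
multiplies $u$ and $K$ by $\eta^{1/a}$, and turns the coupling constant into
$1$. All the statements are invariant under this change, so we take $\eta=1$
from now on.

\section{The network viewed from a single node}

By the spectral theorem, $p(t)=\|K_{t/2}\|_2^2$ is nonincreasing. Hence $R$ is
concave, and $g(t)=R(t)/t\ge p(t)$ is nonincreasing. The function
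\[
\Sigma(t)=\int_0^tg(s)^a\,ds
\]
is therefore concave, with $\Sigma(2t)\le2\Sigma(t)$ and $\Sigma(t)\ge tg(t)^a$.
For $a>1$, Hardy's inequality states that the averaging operator
$f\mapsto s^{-1}\int_0^sf$ has norm $a/(a-1)$ on $L^a(0,\infty)$. It gives
\begin{equation}\label{hardy}
c\,\Lambda\le(1+\Sigma)^{-1/a}\le\Lambda\qquad(a>1).
\end{equation}

Let $X_t$ be the random walk generated by $\Delta$, let $\tau$ be its first
visit to $o$, and put $\pi_t(x)=\mathbb P_x(\tau\le t)$. The strong Markov
property gives $K_t(x)=\mathbb E_x[p(t-\tau);\tau\le t]$. Consequently, at every
node,
\begin{equation}\label{hit}
K_t\ge p(t)\,\pi_t,\qquad \int_0^tK_s\,ds\le R(t)\,\pi_t\le R(t).
\end{equation}
In Appendix A we deduce from (\ref{hit}) that, for every $\alpha>1$,
\begin{equation}\label{norms}
N(t):=\int_0^t\|K_s\|_\alpha^\alpha\,ds\le C\,\Sigma(t),\qquad
\|K_t\|_\infty\le C\sqrt{L(t)}\,g(t),
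\end{equation}
the second estimate requiring $m_*>0$.

\section{Nonlinear diffusion as a killed random walk}

Since $\Delta$ is bounded on every $\ell^q$, Eq.~(\ref{eq}) has a unique bounded
nonnegative solution, and the comparison principle holds. Comparison with $K_t$
and with the spatially constant solution, and summation over the nodes, give
\begin{equation}\label{basic}
u(t)\le K_t,\qquad u(t)\le(at)^{-1/a},\qquad M'(t)=-\|u(t)\|_\alpha^\alpha.
\end{equation}
The killing rate $u^a$ thus lies between $0$ and $1/(at)$, so that
\begin{equation}\label{sand}
(s/t)^{1/a}P_{t-s}u(s)\le u(t)\le P_{t-s}u(s),\qquad0<s\le t.
\end{equation}
The Feynman--Kac formula reads
\begin{equation}\label{fk}
u(t,x)=\mathbb E_x\Bigl[\delta_o(X_t)\exp\Bigl(-\int_0^tu(t-s,X_s)^a\,ds\Bigr)\Bigr].
\end{equation}
Dropping the killing before $\tau$ gives
$u(t,x)\le\mathbb E_x[G(t-\tau);\tau\le t]$. With (\ref{hit}) we obtain
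\begin{equation}\label{dom}
\int_0^Tu(t)\,dt\le\pi_T\int_0^TG\,dt\le\frac{K_T}{p(T)}\int_0^TG\,dt.
\end{equation}

Next we relate $G$ to $M$. Duhamel's formula is
$G(t)=p(t)-\int_0^t\langle u(s)^\alpha,K_{t-s}\rangle ds$. We integrate it in
time and use (\ref{hit}) and (\ref{basic}). We also integrate the inequality
$G(t+s)\le\langle u(t),K_s\rangle$ over $0\le s\le t$. The results are
\begin{equation}\label{GM}
\int_t^{2t}G\,ds\le M(t)R(t)\le\int_0^tG\,ds.
\end{equation}
If $a\ge1$, Jensen's inequality for the probability measure $K_tm$ gives
$\langle K_t^{1/a},K_t\rangle\le p(2t)^{1/a}$, that is,
$\|K_t\|_{\alpha/a}\le p(2t)^{1/\alpha}$. H\"older's inequality applied to
$G(2t)\le\langle u(t),K_t\rangle$ yields $G(2t)^\alpha\le-M'(t)\,p(2t)$.
Therefore
\begin{equation}\label{diss}
\int_{t_0}^\infty\frac{G(s)^\alpha}{p(s)}\,ds\le2M(t_0/2)\qquad(a\ge1,\ t_0\ge0).
\end{equation}

We now prove the lower bounds, which hold for all $\alpha>1$. For
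$0<\theta\le1$, the solution with datum $\theta\delta_o$ lies below both $u$ and
$\theta K_t$. Its Duhamel formula gives
\begin{equation}\label{theta}
u(t)\ge\theta K_t-\theta^\alpha\int_0^tP_{t-s}\bigl(K_s^\alpha\bigr)\,ds.
\end{equation}
Summation over the nodes gives $M\ge\theta-\theta^\alpha N$. Choosing
$\theta^a=1/(2+2N)$, we find
\begin{equation}\label{lowM}
M(t)\ge c\,(1+N(t))^{-1/a}.
\end{equation}
Now evaluate (\ref{theta}) at $o$, integrate over $[t/2,t]$, and use
(\ref{hit}). With $\theta^a=\kappa(t)/(4+4N(t))$,
\[
\int_{t/2}^tG\,ds\ge\tfrac12\theta\,tp(t)-\theta^\alpha R(t)N(t)
\ge\tfrac14\theta\,\kappa(t)R(t).
\]
By (\ref{sand}) and (\ref{hit}),
\[
2^{1/a}G(t)\ge\langle u(t/2),K_{t/2}\rangle
\ge\frac{p(t/2)}{R(t/2)}\int_0^{t/2}\langle u(t/2),K_s\rangle\,ds
\ge\frac{p(t)}{R(t)}\int_{t/2}^tG\,ds.
\]
The last two displays give
\begin{equation}\label{lowG}
G(t)\ge c\,\kappa(t)^{\alpha/a}\,p(t)\,(1+N(t))^{-1/a}.
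\end{equation}
Finally, $\theta(t)K_t$ is a subsolution if
$\theta'=-\theta^\alpha\|K_t\|_\infty^a$ and $\theta(0)=1$. This classical
comparison gives
\begin{equation}\label{sub}
u(t)\ge K_t\Bigl(1+a\int_0^t\|K_s\|_\infty^a\,ds\Bigr)^{-1/a}.
\end{equation}
In view of (\ref{hardy}) and (\ref{norms}), the estimates
(\ref{lowM})--(\ref{sub}) prove the lower bounds in (\ref{mass}), (\ref{green})
and (\ref{loglow}).

\section{Scaling behavior of the mass}

Let $a>1$ and $z(t)=M(t)\Sigma(t)^{1/a}$. We show that $z\le C$. Given $T>0$,
choose $t_0$ with $\Sigma(t_0)=\Sigma(T)/2$. Since $a>1$, the bound
$G(t)\le(at)^{-1/a}$ is integrable at $0$. For $t_0\le s\le T$, (\ref{GM}) then
gives
\[
M(T)\,g(s)\le\frac{Ct_0^{1-1/a}}s+\frac1s\int_{t_0}^sG\,dt.
\]
Take the norm in $L^a(t_0,T)$. The norm of the left side is $2^{-1/a}z(T)$. That
of the first term on the right is at most $C$, whatever $t_0$ is. Hardy's
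inequality bounds the last term, and so
\[
z(T)\le C+C\,\|G\|_{L^a(t_0,T)}.
\]
By H\"older's inequality, (\ref{diss}), and $\Sigma(T)\le4\Sigma(t_0/2)$,
\[
\int_{t_0}^TG^a\le\Bigl(\int_{t_0}^T\frac{G^\alpha}p\Bigr)^{a/\alpha}
\Bigl(\int_{t_0}^Tp^a\Bigr)^{1/\alpha}
\le\bigl(2M(t_0/2)\bigr)^{a/\alpha}\Sigma(T)^{1/\alpha}
\le4\,z(t_0/2)^{a/\alpha}.
\]
Hence $z(T)\le C+Cz(t_0/2)^{1/\alpha}$. The supremum $Z$ of $z$ over any bounded
interval $(0,t]$ is finite and satisfies $Z\le C+CZ^{1/\alpha}$, so $Z\le C$. We
have proved
\begin{equation}\label{upM}
M(t)\le C\,\Sigma(t)^{-1/a}.
\end{equation}
Together with $M\le1$, this completes the proof of (\ref{mass}).

\section{Scaling behavior of the Green function}

Let $a>1$. The kernel $K_t$ may be much larger inside a trap than at $o$, so the
bound on $G$ does not follow from $G(2t)\le M(t)\|K_t\|_\infty$. We find instead
an earlier time $T$ at which the time average of $u$ is dominated by
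$C\Lambda(t)K_T$ at all nodes. We then carry this information forward in
$\ell^2$.

Put $\gamma=(a-1)/(2a)$ and $\psi=R\,\Sigma^{-1/a}$. Since
$\Sigma(s)\ge sg(s)^a$, we have $\psi(s)\le s^{2\gamma}$. The continuous
function $s^{-\gamma}\psi(s)$ therefore tends to $0$ as $s\to0$, and it attains
its maximum over $(0,t]$ at some point $T$. This time has three properties.

First, $\psi(s)\le(s/T)^\gamma\psi(T)\le(Ts)^\gamma$ for $T\le s\le t$. Hence
\[
(\log\Sigma)'(s)=\frac{\psi(s)^a}{s^a}\le T^{(a-1)/2}s^{-(a+1)/2},
\]
and integration gives
\begin{equation}\label{T1}
\Sigma(t)\le e^{2/(a-1)}\,\Sigma(T).
\end{equation}
Second, the logarithmic derivative of $s^{-\gamma}\psi(s)$ at $T$ is
nonnegative, also when $T=t$. Since $\Sigma$ increases, this implies
\begin{equation}\label{T2}
Tp(T)\ge\gamma R(T).
\end{equation}
Third, $MR\le C\psi$ by (\ref{upM}). The first inequality in (\ref{GM}), applied
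to dyadic intervals, gives
\begin{equation}\label{T3}
\int_0^TG\,ds\le C\sum_{k\ge1}\psi(2^{-k}T)
\le C\psi(T)\sum_{k\ge1}2^{-k\gamma}\le C\psi(T).
\end{equation}
Inserting (\ref{T1})--(\ref{T3}) into (\ref{dom}), we obtain at every node
\[
\frac1T\int_0^Tu(s)\,ds\le C\,\Sigma(t)^{-1/a}K_T.
\]

Let $f=u(T/2)$ and $F=\frac2T\int_0^{T/2}P_sf\,ds$. By (\ref{sand}),
$P_sf\le2^{1/a}u(T/2+s)$ for $s\le T/2$. Thus $0\le F\le C\Sigma(t)^{-1/a}K_T$.
For $\lambda\ge0$ we have
$\frac2T\int_0^{T/2}e^{-\lambda s}ds\ge e^{-\lambda T/2}$. We use, in this
order, (\ref{sand}), the spectral theorem, and the positivity of $P_{t-T}$:
\[
\|u(t)\|_2\le\|P_{t-T}P_{T/2}f\|_2\le\|P_{t-T}F\|_2
\le C\,\Sigma(t)^{-1/a}\|K_t\|_2.
\]
It follows that
\[
G(2t)\le\|u(t)\|_2\|K_t\|_2\le C\,\Sigma(2t)^{-1/a}p(2t).
\]
Together with $G\le p$, this proves the upper bounds in (\ref{green}) and
(\ref{integ}).

It remains to prove the lower bound in (\ref{integ}). Let
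$\phi=R\,(1+\Sigma)^{-1/a}$, so that $\phi(s)\le s^{2\gamma}$, and let $\phi^*$
be the maximum of $\phi$ on $[0,t]$. By (\ref{GM}) and (\ref{mass}),
$\int_0^tG\ge c\phi^*$. On the other hand, integration by parts gives
\begin{align*}
\int_0^tp\,(1+\Sigma)^{-1/a}ds
&=\phi(t)+\frac1a\int_0^t\frac{\phi(s)^\alpha}{s^a}\,ds\\
&\le\phi^*+\frac1a\int_0^\infty\frac{\min\{s^{2\gamma},\phi^*\}^\alpha}{s^a}\,ds
=C\phi^*.
\end{align*}
The last integral is computed by splitting it at $s=(\phi^*)^{a/(a-1)}$. By
(\ref{hardy}), the proof of Theorem~\ref{t1} is complete.

\section{The exponents $\alpha\le2$}

We prove Theorem~\ref{t2}. For $\alpha>2$ the criterion follows from
(\ref{mass}). Let $\alpha=2$. Then $N(t)=\int_0^tp(2s)ds\le R(t)$. By
(\ref{GM}), the Cauchy--Schwarz inequality and (\ref{diss}),
$MR\le\int_0^tG\le\sqrt{2R}$. With (\ref{lowM}) this gives
\[
\frac c{1+R(t)}\le M(t)\le\sqrt{\frac2{R(t)}},
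\]
so the mass vanishes exactly when $R(\infty)=\infty$.

To see that (\ref{mass}) fails for $\alpha=2$, take two nodes $o,y$ with
$m(o)=1$ and $w_{oy}=\varepsilon<1$. Let $m(y)\to\infty$ at fixed $t$. In the
limit, $p(t)=e^{-\varepsilon t}$, $G'=-\varepsilon G-G^2$ and
$M(t)=1-\int_0^tG^2$. As $t\to\infty$, we get
$M\to\varepsilon\log(1+1/\varepsilon)$ and
$\Lambda\to\varepsilon/(1+\varepsilon)$. The ratio is unbounded as
$\varepsilon\to0$.

Now let $\alpha<2$. Identify the origin $o$ of $\mathbb Z^2$ with the root of an
infinite binary tree, and take $w=1$, $m=\deg$. With probability at least
$c/\log t$, the walk steps into $\mathbb Z^2$ and does not return to $o$ before
time $t$ \cite{DE}. By Chebyshev's inequality, the planar walk is farther than
$\sqrt t\log t$ from $o$ at time $t$ with probability $O(\log^{-2}t)$. For large
$t$, the measure $K_tm$ thus gives weight at least $c/\log t$ to a set of volume
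$O(t\log^2t)$. The Cauchy--Schwarz inequality yields
$p(2t)\ge c/(t\log^4t)$, whence $\int^\infty p^a=\infty$.

Nevertheless the mass persists. By (\ref{fk}) and reversibility,
\[
M(t)=\mathbb E_o\exp\Bigl(-\int_0^tu(s,X_s)^a\,ds\Bigr).
\]
By symmetry, $u(s,x)\le K_s(x)\le2^{-n}$ at depth $n$ in the tree. With positive
probability the walk stays in the tree forever and its depth grows linearly. On
this event $\int_0^\infty u(s,X_s)^a ds<\infty$, so $M(\infty)>0$. This argument
is in the spirit of \cite{Ka}, and it completes the proof of Theorem~\ref{t2}.

In the same example, H\"older's inequality gives $N(\infty)=\infty$. The
divergence of $N$, which is what \cite{GHHS} derive from the volume condition,
is therefore not sufficient for the mass to vanish.

\section{Mass decay and the volume of balls}

We prove Theorem~\ref{t3}. We compare the masses which leave two nested
space-time cylinders, in analogy with Dynkin's exit measures \cite{Dy}. Testing
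with a negative power of the solution is a familiar device \cite{MP}. Here we
apply it at every level of the density and integrate over the levels. Write
\[
\cE(f,h)=\frac12\sum_{x,y}w_{xy}\bigl(f(x)-f(y)\bigr)\bigl(h(x)-h(y)\bigr),
\qquad W(t)=\int_0^tV(\sqrt s)^{-a}ds.
\]
For $r>0$, let $u_r$ solve (\ref{eq}) in $B_r$ for $t<r^2$, and vanish outside
$B_r$ and for $t\ge r^2$. By comparison, $u_r$ increases with $r$ and
$u_r\le u$. Hence
\[
\mu(r):=1-\int_0^{r^2}\|u_r\|_\alpha^\alpha\,dt\ge M(r^2),
\]
and $\mu(r)$ is positive and nonincreasing.

Let $r\ge1$ and $\ell>8r$. Put $\mu=\mu(r)$, $\mu'=\mu(\ell)$ and
$\omega=\mu'^2/\mu\le\mu'$. We claim that
\begin{equation}\label{key}
\omega^\alpha\bigl(W(\ell^2)-W(64r^2)\bigr)\le C\mu.
\end{equation}
The function $v=u_\ell-u_r\ge0$ starts from zero. For $t<\ell^2$ it satisfies,
in $B_\ell$,
\begin{equation}\label{veq}
\partial_tv=\Delta v-k+j,\qquad k=u_\ell^\alpha-u_r^\alpha\ge v^\alpha.
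\end{equation}
The nonnegative source $j$ consists of $\Delta u_r$ on $B_{r+1}\setminus B_r$
for $t<r^2$, and of the jump of $v$ by $u_r(r^2-0)$ at $t=r^2$. The mass balance
for $u_r$ shows that the total mass of $j$ is $\mu$. The total mass of $k$ is
$\mu-\mu'$.

Fix a level $\lambda>0$. Let $\epsilon=a/2$ and
$\Phi(y)=1-(1+y/\lambda)^{-\epsilon}$. We multiply (\ref{veq}) by $\Phi(v)$, sum
and integrate. Since $0\le\Phi\le1$ and $\Phi(0)=0$, we get
\begin{equation}\label{energy}
\int_0^{\ell^2}\cE(v,\Phi(v))\,dt\le\mu.
\end{equation}
For $8r\le s\le\ell$, put
\[
f(x)=\min\bigl\{1,(3/2-2|x|/s)_+\bigr\},\qquad
J=\frac1{s^2}\int_0^{s^2}\sum_{B_s}\lambda(1+v/\lambda)^{1+\epsilon}\,m\,dt.
\]
The cutoff $f$ equals $1$ on $B_{r+1}$. It changes by at most $2/s$ along an
edge, and only along edges inside $B_s$. Testing (\ref{veq}) with $f$ gives, for
$s^2/2\le t<s^2$,
\[
\mu'\le\langle v(t),f\rangle+\int_0^{s^2}|\cE(v,f)|\,dt'.
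\]
The average of the first term over these $t$ is at most $2J$. For the second
term, the concavity of $\Phi$ gives
\[
(y-y')^2\le(y-y')\bigl(\Phi(y)-\Phi(y')\bigr)\,\frac\lambda\epsilon
\Bigl[(1+y/\lambda)^{1+\epsilon}+(1+y'/\lambda)^{1+\epsilon}\Bigr].
\]
By the Cauchy--Schwarz inequality, (\ref{energy}) and $\sum_yw_{xy}\le m(x)$,
the second term is at most $2\sqrt{\mu J/\epsilon}$. Thus
$\mu'\le2J+2\sqrt{\mu J/\epsilon}$, which implies $J\ge c\,\omega$.

Splitting $J$ according to whether $v\le\lambda$, we find a constant
$c_1=c_1(\alpha)>0$ such that
\[
\lambda V(s)+\frac{Y(\lambda)}{s^2}\ge2c_1\omega,\qquad
Y(\lambda)=\lambda^{-\epsilon}\int_0^{\ell^2}\sum_{\{v>\lambda\}}v^{1+\epsilon}\,m\,dt.
\]
So $Y(\lambda)\ge c_1\omega s^2$ for every $s\in[8r,\ell]$ with
$\lambda V(s)\le c_1\omega$. In particular,
\[
Y(\lambda)\ge c_1\omega\int_{8r}^\ell2s\,\mathbf 1_{\{\lambda V(s)\le c_1\omega\}}\,ds.
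\]
Multiply by $\lambda^{a-1}$ and integrate over $\lambda>0$. The left side
becomes $\frac2a\int_0^{\ell^2}\|v\|_\alpha^\alpha dt\le2\mu/a$. The right side
becomes $a^{-1}(c_1\omega)^\alpha(W(\ell^2)-W(64r^2))$. This proves (\ref{key}).

Now let $\zeta(r)=\mu(r)W(r^2)^{1/a}$. Given $\ell>0$, choose $r$ with
$W(\ell^2)=128\,W(r^2)$. Since $W$ is concave, $W(64r^2)\le W(\ell^2)/2$, and so
$\ell>8r$. If $r<1$, then $\zeta(\ell)\le128^{1/a}/m(o)$. If $r\ge1$, then
(\ref{key}) gives $\mu'^{\,2+2a}W(\ell^2)\le C\mu^{2+a}$. Multiplying by
$W(\ell^2)^{(2+a)/a}$, we get
\[
\zeta(\ell)^{2+2a}\le C\,\zeta(r)^{2+a}.
\]
The supremum $Z$ of $\zeta$ over any bounded interval $(0,\ell]$ is finite and
satisfies $Z\le\max\{128^{1/a}/m(o),\,CZ^{(2+a)/(2+2a)}\}$. Therefore
$Z\le C\max\{1,1/m(o)\}$. Since $M(t)\le\min\{1,\mu(\sqrt t)\}$, the bound
(\ref{vol}) follows.

\section{Spectral dimension and networks containing regular subgraphs}

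We prove Corollary~\ref{c1}. If $p\asymp t^{-d/2}$, then $p\Lambda$ is
comparable to the right side of (\ref{tri}).

In case (i), $g\asymp p$ and $\kappa$ is bounded below. The lower bound follows
from (\ref{lowG}) and (\ref{norms}). The upper bound is (\ref{green}) if $a>1$.
If $a\le1$, then $\alpha<1+2/d$, and the upper bound is contained in
(\ref{basic}).

In case (ii) we may assume $d\ge2$, so that $\alpha>1+2/d$ and
$g(t)=O(t^{-1}\log t)$. By (\ref{norms}), $\int_0^\infty\|K_s\|_\infty^ads<\infty$.
Then (\ref{sub}) and (\ref{basic}) give $G\asymp p$.

In case (iii), the lower bound is (\ref{sub}). The upper bound follows from
$G(2t)\le M(t)\|K_t\|_\infty$ and (\ref{vol}). Summing (\ref{sub}) over the
nodes also shows that (\ref{vol}) is sharp in this case. In particular, it is
sharp on $\mathbb Z^d$ for all $d$ and $\alpha$.

Finally, if $p=t^{-d/2+o(1)}$, then $g=t^{-\min\{d/2,1\}+o(1)}$. By (\ref{sub})
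and (\ref{norms}),
\[
G(t)\ge t^{-d/2-(1/a-\min\{d/2,1\})_++o(1)}.
\]
When $d\le2$ or $a\ge1$, this matches the bound $G\le\min\{p,(at)^{-1/a}\}$. The
corollary is proved.

The exponents do not depend on the node at which the density is observed.
Indeed, (\ref{sand}) gives $c_xG(t-1)\le u(t,x)\le C_xG(t+1)$ for $t\ge2$. A
dependence on $\deg(x)$, as in (\ref{vb}), is thus excluded.

As an example of the networks of \cite{VB}, take finite connected graphs
$\Gamma_1,\Gamma_2,\dots$, and join each one to the next by a single edge. Let
$w=1$, $m=\deg$ and $o\in\Gamma_1$. Suppose that the effective resistance
between two nodes of the same supernode is uniformly bounded, and that
$m(\Gamma_1\cup\dots\cup\Gamma_n)\asymp n^D$ with $D\ge1$. Complete graphs or
$3$-regular expanders of suitable sizes satisfy these conditions.

The resolvent $\rho_t=(1-t\Delta)^{-1}\delta_o$ obeys
$R(t)/e\le t\rho_t(o)\le R(t)$ (see Appendix A), and the Dirichlet principle
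reads
\[
\frac1{t\rho_t(o)}=\min\bigl\{\cE(f,f)+t^{-1}\|f\|_2^2:\ f(o)=1\bigr\}.
\]
Let $n=\lceil t^{1/(D+1)}\rceil$. The function equal to $(1-(i-1)/n)_+$ on
$\Gamma_i$ shows that the minimum is $O(1/n)$. Conversely, if $f\ge1/2$ on the
first $n$ supernodes, then $t^{-1}\|f\|_2^2\ge c/n$. Otherwise $f$ drops by
$1/2$ across a resistance $O(n)$, and $\cE(f,f)\ge c/n$. Hence
$R(t)\asymp t^{1/(D+1)}$. For a large fixed $b$, the monotonicity of $p$ gives
\[
\frac{R(bt)-R(t)}{bt}\le p(t)\le\frac{R(t)}t,
\]
so $p(t)\asymp t^{-D/(D+1)}$. Therefore (\ref{tri}) holds for all $\alpha>1$,
with
\[
d=\frac{2D}{D+1}\qquad\text{and critical exponent}\qquad\alpha=2+\frac1D.
\]
With $3$-regular supernodes the critical exponent takes every value in $(2,3]$,
whereas (\ref{vb}) predicts the single value $1+2/\log_23$ at nodes of degree
three.

Random networks are covered as well. Almost every infinite cluster of
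supercritical bond percolation on $\mathbb Z^d$ satisfies
$p\asymp\|K_t\|_\infty\asymp t^{-d/2}$ \cite{Ba,MR}, so (\ref{tri}) holds there
for all $\alpha>1$. The incipient infinite cluster on a regular tree has
$p=t^{-2/3+o(1)}$ almost surely \cite{BKu}. There
$G=t^{-\max\{2/3,\,1/(\alpha-1)\}+o(1)}$, and the critical exponent is $5/2$.

\section{Discussion and Conclusion}

We have studied diffusion with absorption on graphs of arbitrary geometry. For
$\alpha>2$ the decay of the mass is determined, up to universal constants, by
the return probability at the source. The quantity $\eta\Lambda(t)^a$ has the
form of the one-loop running coupling of the renormalization group
\cite{AH,VB}, with $p(t)$ in place of $t^{-d/2}$. Theorem~\ref{t1} shows that
this form remains valid in the absence of any scaling symmetry. The range
$\alpha>2$ contains the critical exponent of every network of spectral dimension
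below two, including the chains of supernodes in Sec.~9.

For $\alpha<2$ the mass can escape through a branch which contributes little to
the return probability, and the law fails. The volume of balls still gives an
upper bound on every graph, with the correct logarithm at the critical exponent.

Two questions remain open. The pointwise bound (\ref{green}) is two-sided
whenever $\kappa(t)$ is bounded below. If $M(t)\to0$, then by (\ref{T1}) and
(\ref{T2}) this happens along a sequence of times tending to infinity. We do not
know whether the factor $\sqrt{L(t)}$ in (\ref{loglow}) is needed at the other
times. We have also not determined the decay of $G$ for $\alpha<2$ and $d>2$
without the hypothesis (iii).

\bigskip
\noindent\textbf{Appendix A. Norms of the heat kernel on an arbitrary graph}
\medskip

The resolvent $\rho_t=t^{-1}\int_0^\infty e^{-s/t}K_s\,ds$ satisfies
$\|\rho_t\|_1=1$ and $\rho_t(o)\ge g(t)/e$. Integration by parts, (\ref{hit}),
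and Jensen's inequality for the concave function $R$ give
\[
\rho_t(x)\le\frac1{t^2}\int_0^\infty e^{-s/t}R(s)\,ds\le g(t).
\]
Hence $\|\rho_t\|_q\le g(t)^{1-1/q}$ for $1<q<\infty$.

We use the theorem of Liskevich and Perelmuter \cite{LP}: a symmetric
sub-Markovian semigroup extends to a holomorphic semigroup of contractions on
$L^q$ in the sector $|\arg z|<\vartheta_q$, where $0<\vartheta_q\le\pi/2$ and
$\sin\vartheta_q=2\sqrt{q-1}/q$. Cauchy's estimate on the disc of radius
$t\sin\vartheta_q$ about $t$ gives
$\|t\Delta P_t\|_{q\to q}\le1/\sin\vartheta_q$. Since
$K_t=(P_t-t\Delta P_t)\rho_t$, we obtain
\[
\|K_t\|_q\le\Bigl(1+\frac q{2\sqrt{q-1}}\Bigr)g(t)^{1-1/q}.
\]
The choice $q=\alpha$ proves the first estimate in (\ref{norms}).

The jump rate is at most $1$, so $p(t)\ge e^{-t}/m(o)$. It follows that
$g(t)\ge1/((1+t)m(o))$, that is, $m_*g(t)\ge e^{1-L(t)}$. With $q=1+L(t)\ge2$,
\[
\|K_t\|_\infty\le m_*^{-1/q}\|K_t\|_q
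\le(1+\sqrt q)\,\bigl(m_*g(t)\bigr)^{-1/q}g(t)\le e\,(1+\sqrt q)\,g(t).
\]
This is the second estimate in (\ref{norms}).

\end{document}
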